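\documentclass[notitlepage,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\hn}{\mathcal{H}^{n-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ll}{L^1_{loc}(\re^n)}
\newcommand{\GSBV}{\mathit{GSBV}}
\newcommand{\prf}[1][]{\noindent\textsc{Proof#1.}\ }
\newcommand{\qed}{\hspace{1em}$\Box$\bigskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{\Large Finite Difference Approximation of Free\\
Discontinuity Problems without Sectionability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
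\noindent Gobbino and Mora approximated free discontinuity functionals by
finite differences, from below, pointwise, and in the sense of
$\Gamma$-convergence, assuming that the bulk density is ``sectionable''. We
remove this assumption in every dimension, by using one fixed kernel which is
not integrable. For non-negative interactions we characterize the bulk
densities that can be reached: all of them can if and only if the dimension is
at most five. We also prove that, with non-negative interactions and an
integrable kernel, the assumption cannot be dropped.

\medskip\noindent{\bf AMS subject classifications:} 49J45, 49Q20.

\medskip\noindent{\bf Key words:} free discontinuity problems,
$\Gamma$-convergence, non-local functionals, spherical means.
\end{abstract}

\section{Introduction}

Variational models for image segmentation and for fracture lead to functionals
of the form
\begin{equation}\label{F}
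\F(u)=\int_{\re^n}\varphi(|\nabla u|)\,dx+\int_{S_u}\psi(|u^+-u^-|)\,d\hn ,
\end{equation}
defined for $u\in\GSBV(\re^n)$ and set equal to $+\infty$ elsewhere in $\Ll$.
The best known one is the Mumford-Shah functional. By a theorem of
\textsc{L.~Ambrosio} \cite{A}, $\F$ is lower semicontinuous when $\varphi$ is
convex and superlinear at infinity, and $\psi$ is concave with infinite slope
at the origin. We call such pairs $(\varphi,\psi)$ \emph{admissible} (see
\S\,\ref{sec:prelim}).

Among the ways of approximating (\ref{F}) by functionals without a surface term
we recall
\begin{itemize}
\item phase-field energies \cite{AT};
\item non-linear functions of averages of the gradient \cite{BDM,LV};
\item double integrals of finite differences, proposed by \textsc{E.~De Giorgi}
and justified in \cite{G} for the Mumford-Shah functional.
\end{itemize}

Following the third method, \textsc{M.~Gobbino} and \textsc{M.~G.~Mora}
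\cite{GM} introduced
\begin{equation}\label{Fep}
\F_\ep(u)=\int_{\re^n\times\re^n}\varphi_{\ep|\xi|}
\left(\frac{|u(x+\ep\xi)-u(x)|}{\ep|\xi|}\right)\eta(\xi)\,d\xi\,dx ,
\end{equation}
where $\eta\geq0$ is a radial kernel. They looked for a family
$\{\varphi_\rho\}_{\rho>0}$ with the following properties:
\begin{itemize}
\item[(C1)] $\F_\ep(u)\leq\F(u)$ for all $\ep>0$ and $u\in\Ll$;
\item[(C2)] $\F_\ep(u)\to\F(u)$ as $\ep\to0^+$, for all $u\in\Ll$;
\item[(C3)] $\F_\ep$ $\Gamma$-converges to $\F$ in $\Ll$;
\item[(C4)] if $\sup_\ep\{\F_\ep(u_\ep)+\|u_\ep\|_\infty\}<+\infty$, then along
some sequence $\ep_j\to0^+$ the functions $u_{\ep_j}$ converge in $\Ll$ to an
element of $\GSBV(\re^n)$.
\end{itemize}
Their main result \cite[Theorem 6.3]{GM} provides such a family when $\eta$ is
integrable and bounded away from zero on some open set, $(\varphi,\psi)$ is
admissible, and $\varphi$ is \emph{sectionable}. This means that
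$\varphi(|z|)$ is the mean of $\overline\varphi(|\langle z,\nu\rangle|)$ over
$\nu\in S^{n-1}$, for some \emph{convex} $\overline\varphi$. The restriction is
a real one. In $\re^3$ one has $\overline\varphi=(r\varphi)'$, so that even
$\varphi(r)=r^2+(r-1)_+$ is excluded.

In this paper we keep the form (\ref{Fep}) and all four properties, and we ask
what remains of this assumption for $n\geq2$ (for $n=1$ it always holds). The
answer has three parts.
\begin{itemize}
\item \emph{No assumption is needed.} There is an explicit kernel $\eta_*$ such
that (C1)--(C4) can be achieved for every admissible pair, in every dimension,
by real-valued continuous functions $\varphi_\rho$ (Theorem~\ref{thm:signed}).

\item \emph{Non-negative families.} Let $\eta$ be any non-integrable kernel with
a regular tail. Then (C1)--(C4) can be achieved with $\varphi_\rho\geq0$ if and
only if $\varphi$ is the spherical mean of a non-negative measure. This is true
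for every admissible $\varphi$ exactly when $n\leq5$. For $n\leq3$ the functions
$\varphi_\rho$ can also be taken non-decreasing (Theorem~\ref{thm:main}).

\item \emph{Integrability must be given up.} If $\eta\in L^1(\re^n)$, then for
some $\varphi\in C^1$ with quadratic growth no non-negative family satisfies
(C1) and (C2) (Theorem~\ref{thm:nogo}).
\end{itemize}
For instance, let $2\leq n\leq5$ and
$\eta(\xi)=(1+|\xi|)^{-n}(\log(2+|\xi|))^{-\gamma}$ with $\gamma>0$. Then
non-negative families reach all admissible pairs if and only if $\gamma\leq1$.

Slicing treats each direction separately, and for this reason it only sees the
convex envelope of $\overline\varphi$. We use it for the jump part, but not for
the bulk. With a non-integrable kernel and a suitable factor in $\varphi_\rho$,
the functional $\F_\ep$ becomes an average over many length scales, none of
which has a significant weight. At most of these scales the difference quotients
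of $u$ can be replaced by the gradient of a mollification of $u$
(Theorem~\ref{thm:average}). After this replacement only the convexity of
$\varphi$ matters.

The idea that a function is almost affine at most scales goes back to
\cite{D}, and the use of a monotone quantity to find such scales is standard in
quantitative differentiation (see e.g.\ \cite{CKN}). Fractional kernels, which
also spread over many scales, are known to behave differently from convolution
kernels in homogenization \cite{BMS,FBS}. In Sobolev spaces, non-convex
functions of difference quotients were studied in \cite{P,MS}, and limitations
on the densities obtainable from pair interactions were found in \cite{BCM}.
For free discontinuity problems, \cite{ADKT} extends \cite{G} to symmetric
gradients, and \cite{BDSTV} represents by cell formulas the $\Gamma$-limits of
general finite difference energies with quadratic bulk growth. As far as we
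know, the class of pairs for which (C1)--(C4) can be achieved has not been
enlarged since \cite{GM}.

The plan is the following: \S\,\ref{sec:prelim} collects notation and known
results; \S\,\ref{sec:average} contains the estimate for averages over scales;
in \S\,\ref{sec:blocks} we construct densities adapted to a range of scales;
\S\,\ref{sec:nec} is devoted to necessary conditions; in \S\,\ref{sec:main} we
state and prove the approximation theorems; \S\,\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper $n\geq2$. We refer to \cite{AFP} for the spaces $BV$,
$\mathit{SBV}$ and $\GSBV$, and we write $[u]=|u^+-u^-|$. The symbols $\wedge$
and $\vee$ denote minimum and maximum, and $t_+=t\vee0$.

A pair $(\varphi,\psi)$ is \emph{admissible} if
\begin{itemize}
\item $\varphi:[0,+\infty[\to[0,+\infty]$ is convex and lower semicontinuous,
$\varphi(0)=0$, and $\varphi(r)/r\to+\infty$ as $r\to+\infty$;
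\item $\psi:]0,+\infty[\to[0,+\infty]$ is concave and non-decreasing, and
$\psi(r)/r\to+\infty$ as $r\to0^+$.
\end{itemize}
If $\varphi(0)>0$ then $\F\equiv+\infty$, so nothing is lost by excluding this
case. We set $\psi(0)=0$, $\psi(+\infty)=\sup\psi$, and
\[
r_0=\max\{r:\varphi(r)=0\},\qquad r_1=\sup\{r:\varphi(r)<+\infty\}.
\]

Families $\{\varphi_\rho\}$ are always Borel in $(\rho,t)$. If $\varphi_\rho$
changes sign, we set $\F_\ep(u)=+\infty$ unless the integral (\ref{Fep})
converges absolutely.

\subsection{Functionals with a single scale}

We denote by $d\nu$ the uniform probability measure on $S^{n-1}$, and we set
\begin{gather*}
c_q=\int|\nu_1|^q\,d\nu,\qquad Sf(r)=\int f(r|\nu_1|)\,d\nu,\\
D_\rho u(x,\nu)=\frac{u(x+\rho\nu)-u(x)}{\rho},\qquad
Q_\rho(f,u)=\int_{\re^n}\int f(|D_\rho u|)\,d\nu\,dx .
\end{gather*}
Whenever $\rho$ and $s$, or $\ep$ and $\sigma$, occur together, they are related
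by
\[
\rho=e^{-s},\qquad \ep=e^{-\sigma}.
\]
With $K(y)=\hn(S^{n-1})\,e^{ny}\eta(e^ye_1)$, polar coordinates give
$\int_\re K=\int_{\re^n}\eta$ and
\begin{equation}\label{polar}
\F_\ep(u)=\int_\re K(\sigma-s)\,Q_\rho(\varphi_\rho,u)\,ds .
\end{equation}

The next statement consists of the one-dimensional Theorems 3.1 and 3.2 of
\cite{GM}, combined with Ambrosio's theorem and integrated over all lines (see
\cite[Lemma 4.1]{GM} and \cite{AFP}). The constant $c_1$ is the mean of the
factor $|\langle\nu,\nu_u\rangle|$ produced by slicing the jump set. This factor
is omitted in \cite{GM}, where it only affects the normalization of $\psi$.

\begin{thm}\label{thm:GM}
Let $h_\rho:[0,+\infty[\to[0,+\infty[$ be continuous and non-decreasing.
\begin{enumerate}
\item Let $h$ be convex and $p$ concave, both non-decreasing with values in
$[0,+\infty]$, and $p(0)=0$. If $h_\rho(A+B)\leq h(A)+\rho^{-1}p(\rho B)$ for
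all $A,B\geq0$, then for $u\in\GSBV(\re^n)\cap\Ll$
\[
Q_\rho(h_\rho,u)\leq\int_{\re^n}h(|\nabla u|)\,dx+c_1\int_{S_u}p([u])\,d\hn .
\]
\item Let each $h_\rho$ be convex, or convex up to some point and concave after
it. Assume that $h_\rho(t)\to h(t)$ and $\rho h_\rho(t/\rho)\to p(t)$ as
$\rho\to0^+$ for every $t>0$, where $(h,p)$ is admissible and $h$ is finite. If
$\rho_j\to0^+$, $u_j\to u$ in $\Ll$, and
$\lambda=\liminf_jQ_{\rho_j}(h_{\rho_j},u_j)$ is finite, then
$u\in\GSBV(\re^n)$ and $c_1\int_{S_u}p([u])\,d\hn\leq\lambda$.
\end{enumerate}
\end{thm}

\subsection{Spherical means}

The variable $|\nu_1|$ has density $\beta_n(1-x^2)^{(n-3)/2}$ on $]0,1[$, for
some $\beta_n>0$, and
\begin{equation}\label{cq}
c_q=\frac{\Gamma(n/2)\,\Gamma((q+1)/2)}{\sqrt\pi\,\Gamma((n+q)/2)} .
\end{equation}

\begin{defn}\label{def:ws}
\rm We call $\varphi$ \emph{weakly sectionable} in $\re^n$ if there is a
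non-negative Radon measure $\mu$ on $]0,r_1[$ such that
\[
\varphi(r)=\frac{\beta_n}{r}\int_{]0,r[}
\Big(1-\frac{t^2}{r^2}\Big)^{(n-3)/2}d\mu(t)
\qquad\mbox{for a.e. }r\in\,]0,r_1[.
\]
\end{defn}

For $\mu=f\,dt$ the right-hand side is $Sf(r)$. Thus sectionable functions are
weakly sectionable. The following lemma is a form of the classical Abel
inversion.

\begin{lemma}\label{lem:abel}
Let $b>0$, and let $\Phi\in C^\infty([0,+\infty[)$ be convex, zero on $[0,b]$,
and affine for large arguments. Then $\Phi=S\overline f$, where $\overline f$ is
smooth, vanishes on $[0,b]$, and $\overline f{}''\in L^1$. Moreover
$\overline f\geq0$ if $n\leq5$, and $\overline f$ is non-decreasing if $n\leq3$.
\end{lemma}

\prf Define
\[
I_1\Phi=\Phi,\qquad I_2\Phi(t)=t\int_0^{\pi/2}\Phi'(t\sin\vartheta)\,d\vartheta,
\qquad I_{n+2}=\Big(1+\frac tn\frac d{dt}\Big)I_n .
\]
By (\ref{cq}) and the Wallis integrals, $I_nt^q=t^q/c_q$ for $q\geq1$.
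Approximation by polynomials gives $SI_n\Phi=\Phi$, and shows that $I_2$
commutes with $t\frac d{dt}$. The operators $1+\frac tn\frac d{dt}$ preserve the
class of smooth functions which vanish on $[0,b]$ and are eventually affine. For
$\Phi$ in this class, $\chi=2\Phi''+t\Phi'''$ has compact support, and
\[
(I_2\Phi)''(t)=\int_0^{\pi/2}\chi(t\sin\vartheta)\sin\vartheta\,d\vartheta
=O(t^{-2}).
\]
Hence $\overline f=I_n\Phi$ has an integrable second derivative. If $\Phi$ is
convex, then $I_2\Phi$ and $I_3\Phi=\Phi+t\Phi'$ are non-negative and
non-decreasing, and therefore $I_4\Phi$ and $I_5\Phi$ are non-negative. \qed

\section{Averages over Many Scales}\label{sec:average}

Here we compare $Q_\rho(f,v)$, for a non-convex $f$, with a local functional of
a mollification of $v$. For $v\in L^\infty(\re^n)$ let $v_r=v*\gamma_r$, where
$\gamma_r$ is the Gaussian density with covariance $r^2\,\mathrm{Id}$, and let
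\[
E_r(f,v)=\int_{\re^n}Sf(|\nabla v_r|)\,dx
=\int_{\re^n}\int f(|\langle\nabla v_r,\nu\rangle|)\,d\nu\,dx .
\]
For $b>0$, let $\mathcal D_b$ be the space of differences of two convex
Lipschitz functions on $[0,+\infty[$ which vanish on $[0,b]$. It contains every
Lipschitz function which vanishes on $[0,b]$ and whose second derivative is a
finite measure.

\subsection{Statement of the results}

\begin{thm}\label{thm:average}
Let $0<a<b$ and $f\in\mathcal D_b$. There is a constant $C\geq2$ with the
following property. Let $v\in L^\infty(\re^n)$, $\rho_*=e^{-s_*}$, $M\geq C$,
and assume that
\[
W:=Q_{\rho_*}((\cdot-a)_+,v)<+\infty .
\]
Then $Q_\rho(|f|,v)+E_\rho(|f|,v)\leq CW$ for $\rho\geq M^2\rho_*$. Moreover,
for every bounded interval $A$ with $\sup A\leq s_*-2\log M$, and every bounded
measurable $w\geq0$,
\[
\int_Aw(s)\,|Q_\rho(f,v)-E_\rho(f,v)|\,ds\leq
C\Big(\log M\,\sup_Aw+\frac1M\int_Aw\Big)W .
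\]
\end{thm}

The proof uses the fact that, for $n\geq2$, a single scale controls all
translations.

\begin{lemma}\label{lem:transl}
For $v\in\Ll$, $a,\rho>0$ and $z\in\re^n$,
\[
\int_{\re^n}\big(|v(x+z)-v(x)|-4a(|z|+\rho)\big)_+dx\leq
C_n(|z|+\rho)\,Q_\rho((\cdot-a)_+,v).
\]
\end{lemma}

The quantity $W$ grows linearly with the size of the jumps of $v$. To make the
jumps small without changing $|\nabla u|$, we fold the range of $u$ by means of
\[
\Lambda_{L,c}(y)=\mathrm{dist}\big(y,\,L(c+2\mathbb Z)\big),
\qquad L>0,\ c\in[0,1].
\]

\begin{lemma}\label{lem:fold}
Let $0<L\leq1$ and $y,y'\in\re$, and set
\[
t=|y-y'|/\rho,\qquad t^c=|\Lambda_{L,c}(y)-\Lambda_{L,c}(y')|/\rho .
\]
Then $t^c\leq t\wedge(L/\rho)$. If $f$ is bounded and vanishes on $[0,b]$, and
if $a<b\leq1/\rho$, then
\[
\Big|f(t)-\int_0^1f(t^c)\,dc\Big|\leq
\frac{2b\|f\|_\infty}{b-a}\,\frac\rho L\,(t\wedge\rho^{-1}-a)_+ .
\]
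\end{lemma}

\subsection{Proofs}

\prf[ of Lemma \ref{lem:transl}] By scaling we can take $\rho=1$. Let
$W=Q_1((\cdot-a)_+,v)$ and
\[
I(z,\alpha)=\int_{\re^n}(|v(x+z)-v(x)|-\alpha)_+\,dx .
\]
The function $I$ is subadditive in $(z,\alpha)$, and
$\int I(\nu,a)\,d\nu=W$. The sum of two independent uniform unit vectors has a
density proportional to $|y|^{-1}(4-|y|^2)^{(n-3)/2}$, which is bounded away
from zero on the ball $B_{3/2}$. Hence $\int_{B_{3/2}}I(y,2a)\,dy\leq CW$. For
$|z|\leq1$ we average the inequality $I(z,4a)\leq I(y,2a)+I(z-y,2a)$ over
$y\in B_{1/2}$, and we obtain
\begin{equation}\label{unit}
I(z,4a)\leq CW .
\end{equation}
A general $z$ is a sum of at most $|z|+1$ such vectors. \qed

\prf[ of Theorem \ref{thm:average}] We can assume that $f$ is convex, hence
non-negative and non-decreasing, and by scaling that $\rho_*=1$. Constants
depend on $n,a,b,f$ only. We say that a function $X$ on $\re^n\times S^{n-1}$
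has \emph{size} $\lambda$ if
\[
\iint(|X|-C\lambda)_+\,d\nu\,dx\leq C\lambda W .
\]
Since $(X,\alpha)\mapsto(|X|-\alpha)_+$ is sublinear, sizes add up under sums
and integrals. They are not affected by translations in $x$, even if these
depend on $\nu$.

\medskip\noindent\emph{Step 1.} By Lemma \ref{lem:transl}, $v(\cdot+z)-v$ has
size $1+|z|$. Let $r\geq1$. Integrating against $\gamma_r(z)$, and against
$D^2\gamma_r(z)$ which has zero mean, we find that $v_r-v$ has size $r$ and
$D^2v_r$ has size $1/r$. Using Taylor's formula for the second statement, we
deduce that for every $\rho>0$
\begin{equation}\label{sizes}
D_\rho v-D_\rho v_r\mbox{ has size }r/\rho,\qquad
D_\rho v_r-\langle\nabla v_r,\nu\rangle\mbox{ has size }\rho/r .
\end{equation}

\noindent\emph{Step 2.} We show that there is $M_0\geq2$ such that, for
$\rho,r\geq M_0$, each of the functions $D_\rho v$, $D_\rho v_r$,
$\langle\nabla v_r,\nu\rangle$ satisfies
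\begin{equation}\label{thresh}
\iint\Big(|X|-\frac{a+b}2\Big)_+d\nu\,dx\leq CW .
\end{equation}
Split $\rho\nu$ into unit steps $\nu$ and a remainder, to which (\ref{unit})
applies. This gives $\iint(|D_\rho v|-a-4a/\rho)_+\leq CW$, which settles the
first function. The second one follows by Jensen's inequality. For the third
one, we have $\iint(|D_1v_r|-a)_+\leq W$ by Jensen's inequality, and we add a
term of size $1/r$ by (\ref{sizes}).

By (\ref{thresh}), both $\iint f(|X|)$ and the measure of $\{|X|>b\}$ are at
most $CW$. This proves the first assertion of the theorem. If $X$ and $Y$ are
two of these functions and $X-Y$ has size $\lambda$, it also gives
\begin{equation}\label{compare}
\iint\big|f(|X|)-f(|Y|)\big|\leq C\iint_{\{|X|\vee|Y|>b\}}|X-Y|
\leq C\lambda W .
\end{equation}

\noindent\emph{Step 3.} Write $E_r=E_r(f,v)$. By Jensen's inequality, $E_r$ is
non-increasing in $r$ (the Gaussians form a semigroup),
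$Q_\rho(f,v_r)\leq Q_\rho(f,v)$, and $Q_\rho(f,v_r)\leq E_r$ (average along
segments). Let $M\geq M_0$ and $\rho\geq M^2$. By (\ref{sizes}) and
(\ref{compare}),
\begin{gather*}
Q_\rho(f,v)\leq Q_\rho(f,v_{\rho/M})+CW/M\leq E_{\rho/M}+CW/M,\\
Q_\rho(f,v)\geq Q_\rho(f,v_{M\rho})\geq E_{M\rho}-CW/M .
\end{gather*}
Since $E_{M\rho}\leq E_\rho\leq E_{\rho/M}$, it follows that
\[
|Q_\rho(f,v)-E_\rho|\leq E_{\rho/M}-E_{M\rho}+CW/M .
\]
To conclude, we multiply by $w$ and observe that
\[
\int_{M^2}^{\infty}(E_{\rho/M}-E_{M\rho})\,\frac{d\rho}\rho\leq
\int_M^{M^3}E_r\,\frac{dr}r\leq CW\log M .\qquad\Box
\]

\prf[ of Lemma \ref{lem:fold}] The map $\Lambda_{L,c}$ is $1$-Lipschitz with
values in $[0,L]$. Moreover $t^c=t$ unless a point of $L(c+\mathbb Z)$ lies
between $y$ and $y'$, and this happens for a set of $c$ of measure at most
$1\wedge(\rho t/L)\leq(\rho/L)(t\wedge\rho^{-1})$. The left-hand side of the
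inequality is zero for $t\leq b$. For $t>b$ we use
$t\wedge\rho^{-1}\leq\frac b{b-a}(t\wedge\rho^{-1}-a)$. \qed

\section{Densities for a Range of Scales}\label{sec:blocks}

We now fix an admissible pair. For each $k\geq2$ we construct densities which,
averaged over a long range of scales, give a functional that lies below $\F$,
and is close to $\F$ when $k$ is large.

\subsection{Statement of the results}

Let $\varphi^\ell$ be the largest $\ell$-Lipschitz function below $\varphi$. It
is convex, non-decreasing and eventually affine, and it increases to $\varphi$
as $\ell\to+\infty$. Let
\[
\omega(t)=t\wedge\big(\varphi(\sqrt t)/\sqrt t\big)^{1/2},\qquad
\theta(t)=\int_{t_0}^{t\vee t_0}\omega(\tau)\,d\tau .
\]
Since $\omega$ is finite, non-decreasing and unbounded, $\theta$ is finite,
convex and superlinear. For $t\geq\lambda^{-2}$ we have
$\varphi(\lambda t)\geq\lambda t\,\omega(t)^2$, while
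$\theta(t)\leq t\omega(t)$. Hence $\theta(t)/\varphi(\lambda t)\to0$ for every
$\lambda>0$. We fix $t_0>r_0+1$ so large that $\omega(t_0)>0$ and
$\theta(t+1)\leq\varphi(t)$ for all $t\geq0$.

Let $\delta_k=4^{-k}$. For $k\geq2$ choose $\tau_k>t_0$ such that
$\theta(t)\leq\delta_k\varphi(\delta_kt)$ for $t\geq\tau_k$, and set
\[
q_k=\theta\wedge\theta(\tau_k),\qquad \theta_k=\theta-q_k,\qquad
\Phi_k(r)=\varphi^{\ell_k}\big((r-1/k)_+\big),
\]
where $\ell_k\uparrow+\infty$ and $\ell_k\geq\mathrm{Lip}(q_k)$. Since
$q_k(\cdot+1)\leq\varphi^{\ell_k}$, we have
\begin{equation}\label{qk}
\theta_k(t)\leq\delta_k\varphi(\delta_kt),\qquad q_k\leq\Phi_k,\qquad
\Phi_k\uparrow\varphi .
\end{equation}
Let $H_k=(\ell_k+2)/\int(|\nu_1|-1/2)_+\,d\nu$. Since $\psi$ is concave and
non-decreasing with infinite slope at $0$, there is $L_k\in\,]0,1]$ such that
\begin{equation}\label{Lk}
kH_k\,(d\wedge L_k)\leq\psi(d/2)\qquad\forall\,d>0 .
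\end{equation}

For $m\geq2$ we define
\begin{gather*}
\Theta_{m,\rho}(t)=\frac{\theta(t)}m\wedge
\frac{\psi((1-1/m)\rho t)}{c_1\rho},\\
\Rr_{m,\rho}(u)=\Big(1-\frac1m\Big)^2\Big\{Q_\rho(\Theta_{m,\rho},u)+
\int_0^1\!\!\int_{\re^n}
\Phi_m\big(|\nabla(\Lambda_{L_m,c}\circ u)_\rho|\big)\,dx\,dc\Big\}.
\end{gather*}
These functionals carry the lower bound and the compactness.

\begin{lemma}\label{lem:R}
Assume that $\F_\ep$ satisfies (C1). Assume also that for every $m\geq2$ there
are $\kappa(\ep)\to1$ and $\rho(\ep)\to0^+$ such that, for small $\ep$,
\begin{equation}\label{lower}
\F_\ep(u)\geq\kappa(\ep)\inf_{0<\rho\leq\rho(\ep)}\Rr_{m,\rho}(u)
\qquad\forall\,u\in\Ll .
\end{equation}
Then (C2), (C3) and (C4) hold.
\end{lemma}

\begin{prop}\label{prop:block}
For every $k\geq2$ there are constants $\rho_k>0$ and $C_k\geq2$, and continuous
functions $\Psi_{k,\rho}$ and $N_{k,\rho}\geq0$ on $[0,+\infty[$, defined for
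$0<\rho\leq\rho_k$, with the following properties for every $u\in\Ll$.
\begin{enumerate}
\item $Q_\rho(N_{k,\rho},u)\leq\delta_k\F(u)$ and
$Q_\rho(|\Psi_{k,\rho}|,u)\leq C_k\F(u)$.

\item Let $A$ be a bounded interval on which $e^{-s}\leq\rho_k$, and let
$w\geq0$ be bounded and measurable. Let $M\geq C_k$, $s_*\geq\sup A+2\log M$,
and $\rho_*=e^{-s_*}$. Assume that $Q_{\rho_*}(N_{k,\rho_*},u)<+\infty$, and set
\[
\mathcal E=C_k\Big(\log M\,\sup_Aw+\frac1M\int_Aw\Big)
Q_{\rho_*}(N_{k,\rho_*},u).
\]
Then, for $2\leq m\leq k$,
\[
\int_Aw\,\Rr_{m,\rho}(u)\,ds-\mathcal E\leq
\int_Aw\,Q_\rho(\Psi_{k,\rho},u)\,ds\leq
(1-2\delta_k)\F(u)\int_Aw+\mathcal E .
\]

\item If $n\leq5$, or if $\varphi$ is weakly sectionable, then
$\Psi_{k,\rho}\geq N_{k,\rho}$. If $n\leq3$, then $\Psi_{k,\rho}$ is
non-decreasing.
\end{enumerate}
\end{prop}

\subsection{Proofs}

\prf[ of Lemma \ref{lem:R}] Let $\ep_j\to0^+$ and $\sup_j\F_{\ep_j}(u_j)<+\infty$,
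and fix $m$. By (\ref{lower}) there are $\rho_j\to0^+$ such that
$\Rr_{m,\rho_j}(u_j)\leq\F_{\ep_j}(u_j)+o(1)$.

Assume first that $u_j\to u$ in $\Ll$. The function $\Theta_{m,\rho}$ is the
minimum of a convex function vanishing near $0$ and of a positive concave (or
infinite) function. Hence Theorem~\ref{thm:GM}(ii) applies to it with
$h=\theta/m$ and $p(t)=\psi((1-1/m)t)/c_1$. In particular $u\in\GSBV(\re^n)$.
For each $c$, the functions $(\Lambda_{L_m,c}\circ u_j)_{\rho_j}$ converge in
$\Ll$ to $\Lambda_{L_m,c}\circ u$, whose approximate gradient has modulus
$|\nabla u|$ almost everywhere. By the lower semicontinuity of convex functionals
on $BV_{loc}$ and Fatou's lemma,
\[
\liminf_j\F_{\ep_j}(u_j)\geq\Big(1-\frac1m\Big)^2\Big\{
\int_{\re^n}\Phi_m(|\nabla u|)\,dx+
\int_{S_u}\psi\big((1-\tfrac1m)[u]\big)\,d\hn\Big\}.
\]
The right-hand side increases to $\F(u)$ as $m\to\infty$. Together with (C1),
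this proves (C2) and (C3).

Assume now that $\|u_j\|_\infty\leq B$, and take $m=2$. For $t\leq2B/\rho$ we
have $(t-t_0)_+\leq C\,\Theta_{2,\rho}(t)$, with $C$ independent of $\rho$. By
Lemma \ref{lem:transl},
$\|u_j(\cdot+z)-u_j\|_{L^1(\Omega)}\leq C_\Omega(|z|+\rho_j)$ for every bounded
open set $\Omega$. By the Kolmogorov--Riesz theorem a subsequence converges in
$\Ll$, and we have just seen that its limit is in $\GSBV(\re^n)$. \qed

The bulk part of $\Psi_{k,\rho}$ is provided by the next lemma.

\begin{lemma}\label{lem:bulk}
Let $k\geq2$. For every large enough $T$ there are $b>r_0$ and a bounded
$f\in\mathcal D_b$ such that
\[
Sf\leq\varphi,\qquad Sf\geq\Phi_k\ \mbox{ on }[0,T],\qquad f\geq-T .
\]
We can take $f\geq0$ if $n\leq5$ or if $\varphi$ is weakly sectionable. We can
take $f$ non-negative and non-decreasing if $n\leq3$.
\end{lemma}

\prf Let $\delta=1/k$, so that $\Phi_k(r+\delta)\leq\varphi(r)$. Let
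$\Phi(r)=\int\Phi_k(r+y)\chi(y)\,dy$, where $\chi$ is a smooth probability
density supported in $]0,\delta/2[$. Then $\Phi_k\leq\Phi\leq\varphi$, and
Lemma~\ref{lem:abel} applies with $b=r_0+\delta/2$. The derivative of
$\overline f$ has a finite limit at infinity, which is positive because
$S\overline f=\Phi$. Hence $\overline f$ is bounded from below and eventually
increasing. For large $T$, the function $f(t)=\overline f(t\wedge T)$ satisfies
$-T\leq f\leq\overline f$, and has all the required properties except possibly
its sign when $n\geq6$.

It remains to find $f\geq0$ when $\varphi$ is weakly sectionable. If $r_1=0$ we
take $f(t)=H(t\wedge T-\delta/2)_+$ with $H$ large. Let then $r_1>0$, and let
$\mu$ be as in Definition \ref{def:ws}. Let now $\chi$ be a smooth probability
density supported in $]1-2\alpha,1-\alpha[$, where $\alpha>0$ is small and
$4\alpha T\leq\delta$. On $]0,r_2[$, with $r_2=r_1/(1-\alpha)$, the function
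\[
g(t)=\frac1t\int\chi(\tau/t)\,d\mu(\tau)
\]
is smooth, non-negative and integrable near $0$. It vanishes on
$]0,r_0/(1-\alpha)[$, and by Fubini's theorem
$Sg(r)=\int\chi(\lambda)\varphi(\lambda r)\,d\lambda\leq\varphi(r)$.

Let $r_3=T$ if $r_1=+\infty$. Otherwise we can assume $r_2\leq T$, and we pick
$r_3\in\,]r_1,r_2[$. Since $\varphi$ is superadditive,
\[
Sg(r)\geq\varphi(r-\delta/2)\geq\Phi_k(r)+\varphi(\delta/2)
\qquad\mbox{for }\delta\leq r\leq r_3 .
\]
Let $\zeta\in C_c^\infty(]0,r_2[)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on
$[\tau,r_3]$. Then $S(\zeta g)\leq\varphi$ everywhere. For small $\tau$ we also
have $S(\zeta g)\geq\Phi_k$ on $[0,r_3]$. Indeed, if $r_0>0$ then $\zeta g=g$ on
this interval. If $r_0=0$ then $\varphi(\delta/2)>0$, while
$Sg-S(\zeta g)\leq C\delta^{-1}\int_0^\tau g$ on $[\delta,r_3]$, and $\Phi_k=0$
on $[0,\delta]$.

If $r_1=+\infty$ we take $f=\zeta g$. Otherwise we add $H(t\wedge T-r_4)_+$,
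with $r_1<r_4<r_3$ and $H$ so large that $Sf\geq\Phi_k$ also on $[r_3,T]$. The
added term does not change $Sf$ where $\varphi$ is finite. \qed

\prf[ of Proposition \ref{prop:block}] We write $\delta=\delta_k$.

\medskip\noindent\emph{Step 1: the construction.} Choose $T\geq\theta(\tau_k)$
so large that Lemma \ref{lem:bulk} applies and
\begin{equation}\label{T}
\theta_k(t)\geq kH_kt\qquad\mbox{for }t\geq T/2 .
\end{equation}
Let $f$ be given by that lemma, and let
\[
f_m(t)=f(t)-\frac{q_k(t)}m+H_m(t-T/2)_+,\qquad 2\leq m\leq k .
\]
Choose $r_0<a<b$ such that $f$, $q_k$ and all the $f_m$ belong to
$\mathcal D_b$. Choose $\alpha>0$ such that $\alpha(t-a)_+\leq\delta\varphi(t)$
and $\alpha(t\wedge1)\leq\delta\psi(t)$ for all $t\geq0$. Choose
$L\in\,]0,1]$ such that $\mathrm{Lip}(f)\,(t\wedge L)\leq\delta\psi(t)$ for all
$t\geq0$. We define
\begin{gather*}
N_{k,\rho}(t)=\alpha\,(t\wedge\rho^{-1}-a)_+,\qquad
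P_\rho(t)=\theta_k(t)\wedge\frac{\psi((1-\delta)\rho t)}{c_1\rho},\\
\Psi_{k,\rho}=(1-5\delta)(P_\rho+f)+N_{k,\rho}.
\end{gather*}
Statement (iii) is then clear. We take $\rho_k\leq1/b$ so small that the error
in Lemma~\ref{lem:fold} is at most $N_{k,\rho}(t)$ in the following cases: for
$f$ with length $L$, and for $f-q_k/m$ with length $L_m$, where $2\leq m\leq k$.

If $v=\Lambda_{L',c}\circ u$ with $L'\leq1$, then
$Q_{\rho_*}((\cdot-a)_+,v)\leq\alpha^{-1}Q_{\rho_*}(N_{k,\rho_*},u)$. We apply
Theorem~\ref{thm:average} to $f$ and to the functions $f_m$. For $C_k$ large, it
allows us to replace $Q_\rho(\cdot,v)$ by $E_\rho(\cdot,v)$ in an integral over
$A$ with an error at most $\mathcal E$, uniformly in $c$. It also gives the
absolute convergence needed to exchange integrals below.

\medskip\noindent\emph{Step 2: upper bounds.} We can assume $\F(u)<+\infty$. Let
$V$ and $J$ be the volume and surface terms of $\F(u)$. Since
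$N_{k,\rho}(t'+t'')\leq\delta\varphi(t')+\delta\rho^{-1}\psi(\rho t'')$,
Theorem~\ref{thm:GM}(i) gives $Q_\rho(N_{k,\rho},u)\leq\delta\F(u)$. If
$t=t'+t''$ with $t',t''\geq0$, then $t'\geq\delta t$ or $t''\geq(1-\delta)t$. By
(\ref{qk}) we obtain
$P_\rho(t)\leq\delta\varphi(t')+(c_1\rho)^{-1}\psi(\rho t'')$, and therefore
\[
Q_\rho(P_\rho,u)\leq\delta V+J .
\]
Since $|f|\leq CN_{k,\rho}$ uniformly for $\rho\leq\rho_k$, statement (i)
follows.

Let $v^c=\Lambda_{L,c}\circ u$. By the chain rule, applied first to truncations
of $u$,
\[
|\nabla(v^c)_\rho|\leq|\nabla u|*\gamma_\rho+
\big(([u]\wedge L)\,\hn\lfloor_{S_u}\big)*\gamma_\rho .
\]
With $\ell=\mathrm{Lip}(f)$, the function $Sf$ is $\ell$-Lipschitz, hence
$Sf\leq\varphi^\ell$. Jensen's inequality for $\varphi^\ell$ gives
\[
E_\rho(f,v^c)\leq V+\ell\int_{S_u}([u]\wedge L)\,d\hn\leq V+\delta J .
\]
Moreover $Q_\rho(f,u)\leq\int_0^1Q_\rho(f,v^c)\,dc+\delta\F(u)$ by the choice of
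$\rho_k$. Collecting these estimates, we obtain the second inequality in (ii),
because $(1-5\delta)(1+2\delta)+\delta\leq1-2\delta$.

\medskip\noindent\emph{Step 3: lower bound.} Fix $2\leq m\leq k$. By (\ref{Lk})
and (\ref{T}),
\[
\frac1mP_\rho(t)\geq H_m\big(t\wedge(L_m/\rho)-T/2\big)_+ .
\]
Since $\theta/m\leq\theta_k+q_k/m$ and $\delta\leq1/m$, we also have
$P_\rho\geq\Theta_{m,\rho}-q_k/m$. We use the first inequality on $P_\rho/m$,
and the second one on $(1-1/m)P_\rho$. By Lemma~\ref{lem:fold} with length $L_m$,
\begin{equation}\label{split}
\Psi_{k,\rho}(t)\geq(1-5\delta)\Big\{\Big(1-\frac1m\Big)\Theta_{m,\rho}(t)+
\int_0^1f_m(t^c)\,dc\Big\}.
\end{equation}

We claim that $Sf_m\geq(1-1/m)\Phi_m$. On $[0,T]$ this follows from
$Sf\geq\Phi_k\geq\Phi_m$ and $Sq_k\leq q_k\leq\Phi_k$. For $r\geq T$ we use
$f\geq-T$, $q_k\leq T$, and the definition of $H_m$, which give
\[
Sf_m(r)\geq-2T+(\ell_m+2)r\geq\ell_mr\geq\Phi_m(r).
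\]
Now put $t=|D_\rho u|$ in (\ref{split}), integrate, and replace
$Q_\rho(f_m,\Lambda_{L_m,c}\circ u)$ by $E_\rho(f_m,\Lambda_{L_m,c}\circ u)$.
Since $1-5\delta\geq1-1/m$, the claim yields the first inequality in (ii). \qed

\section{Necessary Conditions}\label{sec:nec}

In this section $(\varphi,\psi)$ is admissible, $\eta\geq0$ is a radial Borel
function, and $\{\varphi_\rho\}$ is a family of non-negative functions for which
(C1) and (C2) hold. No continuity or monotonicity of $\varphi_\rho$ is assumed.

\begin{thm}\label{thm:nec}
The function $\varphi$ is weakly sectionable.
\end{thm}

\begin{thm}\label{thm:nogo}
Assume in addition that $\eta\in L^1(\re^n)$. If $\varphi$ is finite and affine
on an interval $]a_1,a_2[$, then it is linear on the whole of $[0,a_2[$.
\end{thm}

Since (C1) and (C3) imply (C2), the same conclusions follow from (C1) and (C3).

\subsection{Proofs}

We can assume $r_1>0$. Let
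$F_\ep(t)=\int\varphi_{\ep|\xi|}(t)\,\eta(\xi)\,d\xi$.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item Let $U\in C^1(\re)$, with $U'$ periodic and with values in $]0,r_1[$.
Denoting by $\mathcal M$ the mean in $x$ over a period, we have
\[
\mathcal M\int_{\re^n}\varphi_{\ep|\xi|}
\Big(\frac{|U(x+\xi_1)-U(x)|}{|\xi|}\Big)\eta(\xi)\,d\xi
\leq\mathcal M\,\varphi(U').
\]
In particular $SF_\ep\leq\varphi$ on $]0,r_1[$.
\item $\sup_\ep\int_0^aF_\ep(t)\,dt/t<+\infty$ for every $a<r_1$.
\item $SF_\ep\to\varphi$ in $L^1_{loc}(]0,r_1[)$.
\end{enumerate}
\end{lemma}

\prf \emph{Proof of (i).} Let $\alpha=\min U'$. We apply (C1) to
\[
u(x)=\Lambda_{L,0}\big(\ep U(x_1/\ep)\big)\wedge
\alpha\,\mathrm{dist}\big(x,\re^n\setminus\,]0,R[^n\big).
\]
In the cube, $u$ equals the first function outside a boundary layer of width
$L/\alpha$. Since $|\nabla u|\leq\max U'$, we have
$R^{-n}\F(u)\to\mathcal M\varphi(U')$ as $R\to\infty$. In $\F_\ep(u)$ we keep
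only the $\xi$ with $|\xi|\leq\Xi$, and the points $x$ of the cube at distance
more than $\ep\Xi$ from the layer and from the hyperplanes where the folding
occurs. There the integrand is the one in (i), evaluated at $x_1/\ep$. These
points contain whole periods, filling a fraction of the cube which tends to $1$
as first $R\to\infty$ and then $L\to\infty$. Finally we let $\Xi\to\infty$.

\medskip\noindent\emph{Proof of (ii).} Fix $\lambda>1$ with $\lambda a<r_1$. The
density of $|\nu_1|$ is bounded away from zero on $]0,1/\lambda]$. Hence, for
$\tau\leq a$,
\[
\int_0^\tau F_\ep\,dt\leq C\tau\,SF_\ep(\lambda\tau)\leq
C\tau\varphi(\lambda\tau)\leq C'\tau^2 .
\]
It is now enough to sum over dyadic intervals.

\medskip\noindent\emph{Proof of (iii).} Fix $a<r_1$, and let
$u_R(x)=\frac a{2R}(R^2-|x|^2)_+$, so that
$\F(u_R)=R^n\int_{B_1}\varphi(a|z|)\,dz$. Let $h=\ep\xi$ and
$\eta_\ep(h)=\ep^{-n}\eta(h/\ep)$. We split the pairs $(x,x+h)$ in $\F_\ep(u_R)$
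into three classes.

Pairs with both points outside $B_R$ give no contribution, because
$\F_\ep(0)=0$. If both points are in $B_R$, then
$|u_R(x+h)-u_R(x)|=\frac aR|\langle x+h/2,h\rangle|$. Taking the midpoint as a
new variable, we see that these pairs contribute at most
$R^n\int_{B_1}SF_\ep(a|z|)\,dz$.

If $x\in B_R$ and $x+h\notin B_R$, then $u_R(x)\leq a(|h|\wedge R)$. Since
$n\geq2$, the image under $u_R$ of the Lebesgue measure on $B_R$ has a density
bounded by $CR^{n-1}$. Hence the remaining pairs contribute at most
$R^nZ_\ep(R)$, where
\[
Z_\ep(R)=\frac CR\int_{\re^n}|h|\,\eta_\ep(h)
\int_0^{a(1\wedge R/|h|)}\varphi_{|h|}(t)\,dt\,dh .
\]
By Fubini's theorem and (ii),
$\int_0^\infty Z_\ep(R)\,dR/R=Ca\int_0^aF_\ep(t)\,dt/t\leq C'$.

We have proved that, for every $R>0$,
\[
0\leq\int_{B_1}(\varphi-SF_\ep)(a|z|)\,dz\leq
Z_\ep(R)+R^{-n}\big(\F(u_R)-\F_\ep(u_R)\big).
\]
We average over $R\in[1,e^T]$ with respect to $dR/R$. The last term is bounded
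and tends to zero as $\ep\to0^+$, by (C1) and (C2). So the $\limsup$ of the
integral is at most $C'/T$, and $T$ is arbitrary. \qed

\prf[ of Theorem \ref{thm:nec}] By Lemma \ref{lem:test}(ii), along a sequence
$\ep\to0^+$ the measures $F_\ep\,dt$ converge weakly to a Radon measure $\mu$ on
$]0,r_1[$, with no loss of mass at $0$. For $\chi\in C_c(]0,r_1[)$ we have
$\int\chi\,SF_\ep\,dr=\int\chi^*F_\ep\,dt$, where
\[
\chi^*(t)=\beta_n\int_t^{\infty}\frac{\chi(r)}r
\Big(1-\frac{t^2}{r^2}\Big)^{(n-3)/2}dr
\]
is bounded, continuous, and zero near $r_1$. By Lemma \ref{lem:test}(iii) we
obtain $\int\chi\varphi\,dr=\int\chi^*d\mu$, which is the required identity.
\qed

\prf[ of Theorem \ref{thm:nogo}] Suppose that $\varphi$ is not linear on
$[0,a_2[$. By (C2) the kernel is not zero, so we can assume $\int K=1$. Fix
$a_1<a<R'<R<a_2$. For a function $F$ we set
\[
\widetilde F(t)=\int\chi(\lambda)F(\lambda t)\,d\lambda,\qquad
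\|F\|=\int_0^R|F(t)|\,\frac{dt}t ,
\]
where $\chi$ is a smooth probability density supported so close to $1$ that
$\lambda a>a_1$ and $\lambda R'<R$ on its support. Then
$|t^j\widetilde F^{(j)}(t)|\leq C\|F\|$ on $]0,R'[$, with $C$ depending on $j$.
The function $\widetilde\varphi$ is smooth and convex on $]0,R'[$, it is affine
near $a$, and $\widetilde\varphi''\not\equiv0$ on $]0,a[$.

\medskip\noindent\emph{Step 1: a density independent of the scale.} By Lemma
\ref{lem:test}(ii), $\int K(\sigma-s)\|\varphi_{e^{-s}}\|\,ds\leq C$ for all
$\sigma\in\re$. Integrating in $\sigma$ over intervals of a fixed large length,
we get $\int_s^{s+1}\|\varphi_{e^{-s'}}\|\,ds'\leq C$ for all $s\in\re$. Hence,
for $T\geq1$ and $y\in\re$, the functions
\[
f_{T,y}=\frac1T\int_T^{2T}\varphi_{e^{y-\sigma}}\,d\sigma
\]
satisfy $\|f_{T,y}\|\leq C$ and $\|f_{T,y}-f_{T,0}\|\leq C(1+|y|)/T$. By
Ascoli's theorem, along a sequence $T\to\infty$ the functions
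$\widetilde f_{T,y}$ converge on $]0,R'[$, pointwise and boundedly, to a limit
$f$ which does not depend on $y$. The function $f$ is smooth, and
$t^jf^{(j)}(t)$ is bounded for every $j$.

The mean of $F_\ep$ over $\sigma\in[T,2T]$ is $\int K(y)f_{T,y}\,dy$. Since
$K\in L^1(\re)$, dominated convergence and Lemma \ref{lem:test}(iii) give
$Sf=\widetilde\varphi$ on $]0,R'[$.

\medskip\noindent\emph{Step 2: second variation.} Let
$U'(x)=a+\delta\cos(2\kappa x)$, with $\kappa>0$ and $\delta$ small. We apply
Lemma \ref{lem:test}(i) to $\lambda U$, integrate against $\chi(\lambda)$,
average over $\sigma\in[T,2T]$, and pass to the limit. With
$\mathrm{sinc}\,x=\sin x/x$, the result is
\[
\int K(y)\,\mathcal M\!\int f\Big(|\nu_1|\big(a+\delta\,
\mathrm{sinc}(\kappa e^y\nu_1)\cos(2\kappa x+\kappa e^y\nu_1)\big)\Big)
\,d\nu\,dy\leq\widetilde\varphi(a).
\]
Equality holds for $\delta=0$, and the term of first order in $\delta$ has zero
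mean. Let $G(t)=t^2f''(at)$, which is bounded on $]0,1]$, and let
\[
h(\kappa)=\int G(|\nu_1|)\,\mathrm{sinc}^2(\kappa|\nu_1|)\,d\nu .
\]
The term of second order gives
\begin{equation}\label{second}
\int K(y)\,h(\kappa e^y)\,dy\leq0\qquad\forall\,\kappa>0 .
\end{equation}

\noindent\emph{Step 3: conclusion.} Since $Sf=\widetilde\varphi$, we have
\begin{equation}\label{G}
\int G(\lambda|\nu_1|)\,d\nu=\lambda^2\widetilde\varphi''(\lambda a),
\qquad0<\lambda\leq1 .
\end{equation}
This vanishes for $\lambda=1$, so in the definition of $h$ we can replace
$\mathrm{sinc}^2(\kappa|\nu_1|)$ by
$\mathrm{sinc}^2(\kappa|\nu_1|)-\mathrm{sinc}^2\kappa$. The function
$\mathrm{sinc}^2$ has bounded variation, and $\log|\nu_1|$ is integrable. Hence
$h\in L^1(d\kappa/\kappa)$, and by Frullani's formula
\[
\int_0^\infty h(\kappa)\,\frac{d\kappa}\kappa
=-\int G(|\nu_1|)\log|\nu_1|\,d\nu .
\]
For every bounded Borel function $G$ we have
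\[
-\int G(|\nu_1|)\log|\nu_1|\,d\nu=
\int_0^1\frac{1-\lambda^{n-1}}{1-\lambda^2}
\int G(\lambda|\nu_1|)\,d\nu\,d\lambda .
\]
Indeed, both sides are integrals of $G$ against finite measures on $[0,1]$. They
agree for $G(t)=t^q$, because (\ref{cq}) and Gauss' formula for $\Gamma'/\Gamma$
give
\[
-\frac d{dq}\log c_q=\int_0^1\lambda^q\,
\frac{1-\lambda^{n-1}}{1-\lambda^2}\,d\lambda .
\]
By (\ref{G}) we conclude that $\int_0^\infty h\,d\kappa/\kappa>0$. On the other
hand, integrating (\ref{second}) with respect to $d\kappa/\kappa$ gives
$\int_0^\infty h\,d\kappa/\kappa\leq0$, a contradiction. \qed

\section{Approximation of Free Discontinuity Problems}\label{sec:main}

We come to the main results. The first one makes no assumption on the admissible
pair or on the dimension.

\begin{thm}\label{thm:signed}
Let $n\geq2$, and let $\eta=\eta_*$, where
\[
\eta_*(\xi)=\begin{cases}
|\xi|^{-n}\,(1+\log|\xi|)^{-1/3}&\mbox{if }|\xi|\geq1,\\
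|\xi|^{-n}\,(1-\log|\xi|)^{-2/3}&\mbox{if }0<|\xi|<1 .
\end{cases}
\]
Then for every admissible pair $(\varphi,\psi)$ there is a family of continuous
functions $\varphi_\rho:[0,+\infty[\to\re$ such that the functionals
(\ref{Fep}) are non-negative and satisfy (C1), (C2), (C3) and (C4).
\end{thm}

The second one deals with non-negative families and with a whole class of
kernels.

\begin{defn}
\rm A radial function $\eta\geq0$ is a \emph{regular kernel} if it is locally
integrable and, for large $|\xi|$, the product $|\xi|^n\eta(\xi)$ is a
non-increasing function of $|\xi|$ which tends to zero.
\end{defn}

\begin{thm}\label{thm:main}
Let $n\geq2$, let $\eta\notin L^1(\re^n)$ be a regular kernel, and let
$(\varphi,\psi)$ be admissible. The following conditions are equivalent.
\begin{enumerate}
\item $\varphi$ is weakly sectionable in $\re^n$.
\item Some family of non-negative continuous functions satisfies (C1)--(C4).
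\item Some family of non-negative Borel functions satisfies (C1) and (C2).
\end{enumerate}
If $n\leq5$, these conditions always hold. If $n\leq3$, the functions in (ii)
can be chosen non-decreasing.
\end{thm}

\begin{cor}\label{cor}
Let $n\geq2$, and let $\eta$ be a regular kernel. Properties (C1)--(C4) can be
achieved by a non-negative family for every admissible pair if and only if
$n\leq5$ and $\eta\notin L^1(\re^n)$.
\end{cor}

\begin{rmk}
\rm For a given integrable kernel we do not determine the exact class of pairs
which can be approximated. Theorem 6.3 of \cite{GM} gives a sufficient
condition, and \S\,\ref{sec:nec} gives necessary ones. We also do not know
whether Theorem~\ref{thm:nogo} extends to families which change sign.
\end{rmk}

\subsection{Proofs}

In both proofs we multiply the densities of Proposition \ref{prop:block} by a
factor $g(s)\to0$ such that $g*K\to1$, and we let $k$ tend slowly to infinity as
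$\rho\to0^+$. Constant factors in $K$ can be absorbed into $\varphi_\rho$. By
Lemma \ref{lem:R} it is enough to check (C1) and (\ref{lower}).

\medskip
\prf[ of Theorem \ref{thm:signed}] We can take $K(y)=(1+y)^{-1/3}$ for $y\geq0$,
and $K(y)=(1-y)^{-2/3}$ for $y<0$.

\medskip\noindent\emph{Step 1: the weights.} Let
$\beta=\int_0^1y^{-2/3}(1-y)^{-1/3}dy\geq3$. Let $g(s)=\beta^{-1}s^{-2/3}$ for
$s\geq8$, let $g=0$ otherwise, and let $w(s)=K(\sigma-s)g(s)$. For $\sigma\geq8$
we have
\[
\beta\int_8^\sigma w\leq\beta-6\sigma^{-1/3},\qquad
\beta\int_\sigma^\infty w\leq
\sigma^{-1/3}\int_0^1\big(y(1-y)\big)^{-2/3}dy\leq6\sigma^{-1/3}.
\]
For $\sigma\leq8$ we have
$\beta\int w\leq\int_8^\infty(s(s-8))^{-2/3}ds\leq3$. Hence $\int w\leq1$ for
all $\sigma$. The substitution $s=\sigma y$ and dominated convergence show that,
as $\sigma\to+\infty$,
\begin{equation}\label{mass}
\int_Zw\to1\quad\mbox{for every measurable set $Z$ with density one at }+\infty .
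\end{equation}

For $j\geq3$ consider the intervals
\[
I_j=[2^j,2^{j+1}[,\qquad A_j=[2^j,\,2^{j+1}-2^{j+1}/j[,\qquad
B_j=[2^{j+1}-2^j/j,\,2^{j+1}[ .
\]
Since $K(y')\geq K(y)(1+|y-y'|)^{-2/3}$ for all $y$ and $y'$, there is an
absolute constant $\kappa_0>0$ such that, for all $\sigma$,
\begin{equation}\label{harnack}
\int_{B_j}w\geq\kappa_0\,j^{-1}2^{j/3}\sup_{I_j}w .
\end{equation}

\noindent\emph{Step 2: the family.} For $j\geq j_0$, with $j_0$ large, choose
integers $k=k(j)\geq2$ tending to infinity so slowly that $e^{-2^j}\leq\rho_k$
and $C_k\leq2^{j/6}$. We set $\varphi_\rho=0$ for $s<2^{j_0}$, and for
$j\geq j_0$
\[
\varphi_\rho=g(s)\,\Psi_{k,\rho}\ \mbox{ if }s\in A_j,\qquad
\varphi_\rho=g(s)\,N_{k,\rho}\ \mbox{ if }s\in I_j\setminus A_j .
\]
If $\F(u)<+\infty$, the integral (\ref{Fep}) converges absolutely, by
Proposition \ref{prop:block}(i) and because $\int w(s)s^{1/6}ds<+\infty$. From
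now on let $u$ be any function for which it converges absolutely. Let $X_j$ be
the contribution of $I_j$ to (\ref{polar}), and let
\[
Y_j=\int_{B_j}w\,Q_\rho(N_{k,\rho},u)\,ds<+\infty .
\]

We apply Proposition \ref{prop:block}(ii) with $A=A_j$, $M=2^j$ and
$s_*\in B_j$. This is allowed when $j_0$ is large, since the gap between $A_j$
and $B_j$ is $2^j/j\geq2\log M$. By (\ref{harnack}), again for $j_0$ large,
\[
\mathcal E\leq2^{j/6}(j+1)\sup_{I_j}w\cdot Q_{\rho_*}(N_{k,\rho_*},u)
\leq Q_{\rho_*}(N_{k,\rho_*},u)\int_{B_j}w .
\]
We can choose $s_*\in B_j$ so that the right-hand side is at most $Y_j$. The
error is then absorbed by the contribution of $B_j$, and for $2\leq m\leq k(j)$
\[
X_j\geq\int_{A_j}w\,\Rr_{m,\rho}(u)\,ds\geq0 .
\]
In the other direction, Proposition \ref{prop:block}(i) and (ii) give
\[
X_j\leq\F(u)\int_{A_j}w+2\delta_k\F(u)\int_{I_j\setminus A_j}w
\leq\F(u)\int_{I_j}w .
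\]
Summing over $j$ we obtain $0\leq\F_\ep(u)\leq\F(u)$. For every $j_1$, the union
of the $A_j$ with $j\geq j_1$ has density one. By (\ref{mass}) we can let $j_1$
tend slowly to infinity with $\sigma$, and (\ref{lower}) follows. \qed

\prf[ of Theorem \ref{thm:main}] Clearly (ii) implies (iii), and (iii) implies
(i) by Theorem \ref{thm:nec}. It remains to prove (ii) when $n\leq5$ or
$\varphi$ is weakly sectionable. In both cases
$\Psi_{k,\rho}\geq N_{k,\rho}\geq0$.

\medskip\noindent\emph{Step 1: the weights.} A translation of $K$ amounts to
multiplying $\ep$ by a constant. We can therefore assume that $K=K_0+K_1$, where
$K_0\in L^1(\re)$ vanishes on $[0,+\infty[$, and $K_1$ vanishes on
$]-\infty,0[$, is right continuous and non-increasing on $[0,+\infty[$, and
satisfies
\[
K_1(0)=1,\qquad K_1(+\infty)=0,\qquad\int K_1=+\infty .
\]
Thus, for $y\geq0$, $K_1(y)$ is the mass of $]y,+\infty[$ for a probability
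measure $\pi$ on $]0,+\infty[$ with infinite mean. Let
$V=\sum_{j\geq0}\pi^{*j}$ be its renewal measure, and let $g(s)=V(]s-1,s])$.
Then $V*K_1=1$ on $[0,+\infty[$. By the renewal theorem for infinite mean
\cite[\S\,XI.1]{Fe}, $g$ is bounded and tends to zero at $+\infty$. The weight
$w(s)=K_1(\sigma-s)g(s)$ satisfies
\[
0\leq w\leq g,\qquad\int w=\sigma_+\wedge1 .
\]

\noindent\emph{Step 2: the family.} Let $M_k=2C_k/\delta_k$ and
$G_k=C_k\log M_k$, so that $G_k\geq C_k$ and $G_k\geq2\log M_k$. With $M=M_k$,
the error in Proposition \ref{prop:block}(ii) satisfies
\begin{equation}\label{err}
\mathcal E\leq\Big(G_k\sup_Aw+\frac{\delta_k}2\int_Aw\Big)
Q_{\rho_*}(N_{k,\rho_*},u).
\end{equation}
Let $s_1=0$, and choose inductively $s_k\geq s_{k-1}+1$ so large that
$e^{-s_k}\leq\rho_k$ and
\begin{gather}
(1+\|K_0\|_{L^1})\,G_k\sup_{s\geq s_k}g(s)\leq\delta_k/16,\label{sk1}\\
(1+s_{k-1}\|g\|_\infty)\,K_1(s_k-s_{k-1})\leq\delta_k .\label{sk2}
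\end{gather}
Let $J_1=\,]-\infty,s_2[$, and $J_k=[s_k,s_{k+1}[$ for $k\geq2$. We set
$\varphi_\rho=0$ for $s\in J_1$, and $\varphi_\rho=g(s)\Psi_{k,\rho}$ for
$s\in J_k$ with $k\geq2$. These functions are continuous and non-negative, and
they are non-decreasing if $n\leq3$. Given $\sigma$, let $i$ be such that
$\sigma\in J_i$.

\medskip\noindent\emph{Step 3: proof of (C1).} Let $\F(u)<+\infty$. The part of
(\ref{polar}) due to $K_0$ involves only $s>\sigma$. By Proposition
\ref{prop:block}(i) and (\ref{sk1}), it is at most $\delta_i\F(u)/16$. The part
due to $K_1$ involves only the intervals $J_k$ with $2\leq k\leq i$. By
Proposition \ref{prop:block} with $A=J_k$, and by (\ref{err}), it is at most
\[
\F(u)\sum_{k=2}^i\Big((1-\delta_k)\int_{J_k}w+G_k\sup_{J_k}w\Big)
\leq\F(u)\Big(1-\delta_i+\sum_{k=2}^iG_k\sup_{J_k}w\Big).
\]
By (\ref{sk1}), the terms $k=i$ and $k=i-1$ of the last sum add up to at most
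$5\delta_i/16$. For $k\leq i-2$ we have $w\leq\delta_ig$ on $J_k$ by
(\ref{sk2}), so the other terms add up to at most $\delta_i/16$. This proves
(C1).

\medskip\noindent\emph{Step 4: proof of (\ref{lower}).} Fix $m$, let $\sigma$ be
so large that $i>m$, and assume $\F_\ep(u)<+\infty$. Since $\varphi_\rho\geq0$,
we can discard $K_0$, as well as any set of scales. By (\ref{sk2}), the mass of
$w$ outside $J_{i-1}\cup J_i$ is at most $\delta_i$.

Let $k\in\{i-1,i\}$. If $\int_{J_k}w\leq2\delta_k$ we discard $J_k$. Otherwise
let $B$ be a final subinterval of $J_k$ with $\int_Bw=\delta_k$, and let
\[
A=\{s\in J_k:\ s\leq\inf B-G_k\}.
\]
By (\ref{sk1}) we have $\int_{J_k\setminus A}w\leq2\delta_k$. By (\ref{err}) and
(\ref{sk1}), for every $s_*\in B$ we have
$\mathcal E\leq\delta_kQ_{\rho_*}(N_{k,\rho_*},u)$. Since
$N_{k,\rho}\leq\Psi_{k,\rho}$, we can choose $s_*\in B$ so that
$\mathcal E\leq\int_Bw\,Q_\rho(\Psi_{k,\rho},u)\,ds<+\infty$. Then Proposition
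\ref{prop:block}(ii) gives
\[
\int_{J_k}w\,Q_\rho(\Psi_{k,\rho},u)\,ds\geq\int_Aw\,\Rr_{m,\rho}(u)\,ds .
\]
Altogether we have discarded a mass at most $5\delta_{i-1}$. Hence (\ref{lower})
holds with $\kappa(\ep)=1-5\delta_{i-1}$ and $\rho(\ep)=e^{-s_{i-1}}$. \qed

\prf[ of Corollary \ref{cor}] Sufficiency is contained in Theorem
\ref{thm:main}. Necessity follows from Examples \ref{ex:corner} and
\ref{ex:affine} below. \qed

\section{Examples}\label{sec:ex}

In the following examples $\psi$ is any admissible jump density, for instance
$\psi\equiv1$, $\psi(r)=\sqrt r$, or $\psi\equiv+\infty$.

\begin{example}\label{ex:corner}
\rm Let $\varphi(r)=r^2+(r-1)_+$. In $\re^3$ it is the spherical mean of the
function equal to $3t^2$ for $t<1$, and to $3t^2+2t-1$ for $t>1$, which has a
jump. So $\varphi$ is not sectionable. Theorem \ref{thm:main} approximates $\F$
with non-decreasing functions for $n=2,3$, and with non-negative functions for
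$n=4,5$.

If $n\geq6$, every weakly sectionable function satisfies
\[
r^{n-2}\varphi(r)=\beta_n\int(r^2-t^2)_+^{(n-3)/2}\,d\mu(t)
\]
with an exponent larger than $1$, and is therefore of class $C^1$ on $]0,r_1[$.
Our $\varphi$ has a corner. By Theorem \ref{thm:nec}, no non-negative family
satisfies (C1) and (C2), whatever the radial kernel. Theorem \ref{thm:signed}
still applies.
\end{example}

\begin{example}\label{ex:affine}
\rm Let
\[
\varphi(r)=\begin{cases}r^2&\mbox{if }0\leq r\leq1,\\
2r-1&\mbox{if }1\leq r\leq2,\\
r^2-2r+3&\mbox{if }r\geq2 .\end{cases}
\]
This function is convex, of class $C^1$, and has quadratic growth. By Theorem
\ref{thm:nogo}, if $n\geq2$ and $\eta\in L^1(\re^n)$ is radial, no non-negative
family satisfies (C1) and (C2). Hence sectionability cannot simply be deleted
from \cite[Theorem 6.3]{GM}. On the other hand, the kernels
\[
\eta(\xi)=(1+|\xi|)^{-n}\big(\log(2+|\xi|)\big)^{-\gamma},\qquad\gamma>0,
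\]
are bounded and regular, and they are integrable exactly when $\gamma>1$. For
$2\leq n\leq5$, properties (C1)--(C4) can thus be achieved for this $\varphi$ by
a non-negative family if and only if $\gamma\leq1$.
\end{example}

\begin{example}
\rm Let $n\geq2$ be arbitrary. Let $\Phi=S\overline f$ be as in Lemma
\ref{lem:abel} with $b=1$, and with $\Phi''\not\equiv0$ supported in $[1,2]$.
Since $\overline f$ is Lipschitz and vanishes at $0$, the function
\[
f(t)=Ct+\overline f(t)+(t-3)_+^2
\]
is non-negative for large $C$. Then $\varphi=Sf$ is convex, superlinear and
weakly sectionable. It is affine on $]2,3[$, but not linear on $[0,3[$. So in
every dimension there are densities which Theorem \ref{thm:main} reaches, and
which no non-negative family reaches with an integrable kernel.
\end{example}

\end{document}
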